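\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{rem}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb{C}}

\begin{document}

\title[Rank one relations]{Rank one relations for current algebras: fusion products, Pieri rules and large weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Fourier's theorem on the $\lie{sl}_n$-decomposition of the graded current algebra modules $F_{\lambda,\mu}$. All its cases are derived from one relation, satisfied by the traceless matrices of rank one. The same proof identifies $F_{\lambda,\mu}$ with the fusion product whenever one weight is rectangular and the other is arbitrary.
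\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda,\mu$ be dominant integral weights of $\lie{sl}_n$. In \cite{Fou15}, Fourier attached to this pair a cyclic graded module $F_{\lambda,\mu}$ for $\lie{sl}_n\otimes\bc[t]$. Its generator $w$ has highest weight $\lambda+\mu$, and its characteristic relations are
\[
(f_\alpha\otimes t)^{\min\{\lambda(h_\alpha),\,\mu(h_\alpha)\}+1}w=0\qquad\text{for all positive roots }\alpha .
\]
Write $a_{\lambda,\mu}^\tau$ and $c_{\lambda,\mu}^\tau$ for the multiplicities of the simple $\lie{sl}_n$-module $V(\tau)$ in $F_{\lambda,\mu}$ and in $V(\lambda)\otimes V(\mu)$. The main theorem of \cite{Fou15} says that $a_{\lambda,\mu}^\tau\geq c_{\lambda,\mu}^\tau$, with equality in three situations: $\mu$ is $\omega_j$ or $k\omega_1$ (the Pieri rules), both weights are rectangular, or $\lambda\gg\mu$. We prove it in the following stronger form.

\begin{thm*}
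For all dominant integral weights $\lambda,\mu,\tau$ one has $a_{\lambda,\mu}^\tau\geq c_{\lambda,\mu}^\tau$. Equality holds for all $\tau$ if
\begin{enumerate}
\item $\mu$ is a multiple of a fundamental weight and $\lambda$ is arbitrary, or
\item $\lambda\gg\mu$, in particular if $\lambda+\sigma(\mu)$ is dominant for every $\sigma$ in the Weyl group.
\end{enumerate}
\end{thm*}

\noindent
Part (1) contains both Pieri rules and the case of two rectangular weights. The original proof treats these by three separate computations, each compared with a tableau rule, and it takes the case $\lambda\gg\mu$ from the two main theorems of \cite{FFL11} on PBW filtrations. None of this is used here.

Our starting point is that a vanishing power of a lowest root vector gives, by conjugation, a vanishing power of every traceless matrix of rank one. Part (1) then follows from a single linear map out of $V(\lambda)$, and no Littlewood--Richardson coefficient has to be computed. For part (2) we expand these powers, and the straightening law of \cite{FFL11} reduces to the rearrangement inequality. Besides general facts on finite-dimensional modules, we quote only the presentation of $V(\lambda)$ and the Gelfand--Tsetlin count of its dimension.

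\medskip\noindent
Equality of the multiplicities means that $F_{\lambda,\mu}$ is the fusion product of $V(\lambda)$ and $V(\mu)$ in the sense of \cite{FL99}. This is conjectured for all pairs (see \cite{Fou15,FFLe20}), and we do not prove the general conjecture. It would determine the local Weyl modules of $\lie{sl}_n\otimes\bc[t]/(t^2)$, and it would lift to modules the Schur positivity recently established by Speyer \cite{Spe26}.

Further known cases are $\lie{sl}_2$ \cite{FF02}, $\lie{sl}_3$ \cite{BK22} and $\lambda=\mu$ \cite{KL15}. The closest results to part (1) come from Demazure modules \cite{CV15,Ven15}, and cover $\mu=m\omega_k$ when $\lambda(h_\theta)\leq m$, with $\theta$ the highest root. Products of several rectangular factors are presented in \cite{Nao17}. We have not seen part (1) stated without a restriction on $\lambda$. We could not consult the text of the recent preprint \cite{Fou26}, and claim no priority over it.

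\medskip\noindent
Section~\ref{prelim} fixes notation and recalls a formula for $c_{\lambda,\mu}^\tau$. The modules and the rank one relation are the subject of Section~\ref{graded}, and the inequality is proved in Section~\ref{fusion}. Parts (1) and (2) are proved, independently of each other, in Sections~\ref{rect} and~\ref{large}.

\section{Preliminaries}\label{prelim}
Let $\lie g=\lie{sl}_n(\bc)=\lie n^+\oplus\lie h\oplus\lie n^-$, where $\lie b=\lie n^+\oplus\lie h$ is upper triangular, and let $E_{ij}$ be the matrix units. The set $R^+$ of positive roots consists of the $\alpha=\varepsilon_i-\varepsilon_j$ with $i<j$, and we put $f_\alpha=E_{ji}$ and $h_\alpha=E_{ii}-E_{jj}$. For the simple root $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ we write $f_i,h_i$. As usual, $W$ is the Weyl group, $\omega_i$ are the fundamental weights, and $P^+$ is the set of dominant integral weights. We write $\mu\in P^+$ as $\sum\mu_i\varepsilon_i$ with integers $\mu_1\geq\dots\geq\mu_n$. For a Lie algebra $\lie a$ we set $\lie a[t]=\lie a\otimes\bc[t]$ and identify $\lie a$ with $\lie a\otimes1$.

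\subsection{}
Let $V(\lambda)$ be the simple module with highest weight vector $v_\lambda$ of weight $\lambda\in P^+$. We use two classical facts. First (\cite[\S21.4]{Hum72}), the map $u\mapsto uv_\lambda$ induces an isomorphism
\begin{equation}\label{pres}
U(\lie n^-)\Big/\sum_i U(\lie n^-)f_i^{\lambda(h_i)+1}\;\cong\;V(\lambda).
\end{equation}
Second (\cite{GT50}), $\dim V(\mu)$ is the number of Gelfand--Tsetlin patterns, that is, of integer arrays $(g_{ij})_{1\leq i\leq j\leq n}$ with
\begin{equation}\label{GT}
g_{ii}=\mu_i,\qquad g_{i,j-1}\geq g_{ij}\geq g_{i+1,j}\quad(i<j).
\end{equation}

\subsection{}
Since $V(\tau)/\lie n^-V(\tau)$ is a line of weight $\tau$, the multiplicity of $V(\tau)$ in a finite-dimensional $\lie g$-module $M$ equals $\dim(M/\lie n^-M)_\tau$. For tensor products this gives a formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV67}.

\begin{lem}\label{prv}
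For $\lambda,\mu,\tau\in P^+$,
\[
c_{\lambda,\mu}^\tau=\dim\Big(V(\lambda)\Big/\sum_i f_i^{\mu(h_i)+1}V(\lambda)\Big)_{\tau-\mu}.
\]
\end{lem}
\begin{proof}
Put $U=U(\lie n^-)$ and make $V(\mu)$ a right $U$-module by $v\cdot f=-fv$ for $f\in\lie n^-$. For $M=V(\mu)\otimes V(\lambda)$ we then have $M/\lie n^-M=V(\mu)\otimes_UV(\lambda)$. By \eqref{pres}, the right module $V(\mu)$ is $U/\sum_i f_i^{\mu(h_i)+1}U$. So $v\mapsto v_\mu\otimes v$ identifies the quotient in the statement with $M/\lie n^-M$, adding $\mu$ to the weights.
\end{proof}

\begin{defn}
We write $\lambda\gg\mu$ if $c_{\lambda,\mu}^\tau=\dim V(\mu)_{\tau-\lambda}$ for all $\tau\in P^+$.
\end{defn}

\begin{coro}\label{stable}
If $\lambda+W\mu\subset P^+$, then $\lambda+\nu\in P^+$ for every weight $\nu$ of $V(\mu)$, and $\lambda\gg\mu$.
\end{coro}
\begin{proof}
The weights $\nu$ lie in the convex hull of $W\mu$, which gives the first claim. Hence $h_i$ has no eigenvalue below $-\lambda(h_i)$ on $V(\mu)$, and $f_i^{\lambda(h_i)+1}V(\mu)=0$ by $\lie{sl}_2$-theory. Now apply Lemma~\ref{prv} with $\lambda$ and $\mu$ exchanged.
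\end{proof}

\begin{rem}
In \cite{Fou15}, the notation $\lambda\gg\mu$ stands both for our condition and for $\lambda+W\mu\subset P^+$. The two differ, for instance when $\lambda=0$ and $\mu=\omega_1$. By the corollary ours is the weaker hypothesis, so both readings are covered.
\end{rem}

\section{The graded modules}\label{graded}

\subsection{}
For $\lambda,\mu\in P^+$, let $F=F_{\lambda,\mu}$ be the $\lie g[t]$-module generated by $w$ subject to
\begin{gather}
\lie n^+[t]\,w=0,\qquad (h\otimes t^r)w=\delta_{r,0}(\lambda+\mu)(h)\,w,\qquad(\lie n^-\otimes t^2\bc[t])\,w=0,\label{rel1}\\
f_\alpha^{(\lambda+\mu)(h_\alpha)+1}w=0,\label{rel2}\\
(f_\alpha\otimes t)^{\min\{\lambda(h_\alpha),\,\mu(h_\alpha)\}+1}w=0,\label{rel3}
\end{gather}
for $h\in\lie h$, $r\geq0$ and $\alpha\in R^+$. The ideal $\lie g\otimes t^2\bc[t]$ kills $w$, hence all of $F$. So $\lie g\otimes t$ acts by commuting operators. Put
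\[
x_{ij}=E_{ji}\otimes t\quad(i<j),\qquad S=\bc[x_{ij}\mid 1\leq i<j\leq n].
\]
Then $\lie b\otimes t$ kills $Sw$, and $F=U(\lie n^-)Sw$ by the PBW theorem.

The module $F$ is finite-dimensional. Indeed, $U(\lie g)w$ is finite-dimensional by \eqref{pres} and \eqref{rel2}. The $\lie g$-finite vectors form a $\lie g[t]$-submodule, so every vector of $F$ is $\lie g$-finite. Finally, $Sw$ is finite-dimensional by \eqref{rel3}. Since \eqref{rel2} holds in every $\lie g$-integrable quotient of the module defined by \eqref{rel1} and \eqref{rel3}, $F$ is the largest such quotient, which is how it is introduced in \cite{Fou15}.

For the multiplicity $a_{\lambda,\mu}^\tau$ of $V(\tau)$ in $F$ we obtain
\begin{equation}\label{coinv}
a_{\lambda,\mu}^\tau=\dim(F/\lie n^-F)_\tau,\qquad\text{and}\qquad Sw\longrightarrow F/\lie n^-F\ \text{ is onto.}
\end{equation}

\subsection{}
For $p<q$, let $\lie g_{pq}\cong\lie{sl}_{q-p+1}$ consist of the traceless matrices supported in the rows and columns $p,\dots,q$. The next lemma is the key to both parts of the theorem. A similar use of the adjoint action on a power of the highest root vector is familiar from standard modules of affine algebras \cite{MP99}.

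\begin{lem}\label{rankone}
If $X\in\lie g_{pq}$ has rank one and $N>\mu_p-\mu_q$, then $(X\otimes t)^N$ annihilates $M=U(\lie g_{pq}[t])w$.
\end{lem}
\begin{proof}
Let $\lie m=\lie g_{pq}\cap\lie n^-$, so that $M=U(\lie m[t])w$ by \eqref{rel1}. The element $E_{qp}\otimes t$ is central in $\lie m[t]$, and its $N$-th power kills $w$ by \eqref{rel3}. Hence this power kills $M$. The action of $\lie g_{pq}$ on $M$ integrates to $SL_{q-p+1}$, and $g(X\otimes t)g^{-1}=gXg^{-1}\otimes t$ on $M$ for $g$ in this group. Being traceless of rank one, $X$ is conjugate under this group to a multiple of $E_{qp}$.
\end{proof}

\subsection{}
We can now state the result, which contains \cite[Theorem 3.1]{Fou15}.

\begin{thm}\label{main}
Let $\lambda,\mu\in P^+$. Then $a_{\lambda,\mu}^\tau\geq c_{\lambda,\mu}^\tau$ for all $\tau\in P^+$. Equality holds for all $\tau$ if
\begin{enumerate}
\item $\mu=m\omega_k$ for some $m\geq0$ and $1\leq k<n$, or
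\item $\lambda\gg\mu$.
\end{enumerate}
\end{thm}

\section{Fusion products}\label{fusion}
Fix complex numbers $c_1\neq c_2$, and let $\lie g[t]$ act on $T=V(\lambda)\otimes V(\mu)$ by evaluation at $c_1$ in the first factor and at $c_2$ in the second. For $X\in\lie g$, the element $X\otimes(t-c_2)$ acts on the first factor only, as $(c_1-c_2)X$. Likewise $X\otimes(t-c_1)$ acts on the second factor only, as $(c_2-c_1)X$. Hence $v=v_\lambda\otimes v_\mu$ generates $T$.

Filter $T$ by the subspaces $U(\lie g[t])^{\leq r}v$, using the degree in $t$. The associated graded module is the fusion product $V(\lambda)_{c_1}\ast V(\mu)_{c_2}$ of \cite{FL99}. It is generated by the class $\bar v$ of $v$, and is isomorphic to $T$ as a $\lie g$-module. The following argument is standard, compare \cite{CV15,FFLe20}.

\begin{lem}\label{lower}
There is a surjection $F_{\lambda,\mu}\twoheadrightarrow V(\lambda)_{c_1}\ast V(\mu)_{c_2}$ of $\lie g[t]$-modules. In particular $a_{\lambda,\mu}^\tau\geq c_{\lambda,\mu}^\tau$ for all $\tau$, and the map is an isomorphism if equality always holds.
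\end{lem}
\begin{proof}
If $u\in U(\lie g[t])$ kills $v$, then its component of top degree kills $\bar v$. The vector $v$ is killed by $\lie n^+[t]$, by $f_\alpha^{(\lambda+\mu)(h_\alpha)+1}$, and by
\begin{gather*}
h\otimes t^r-c_1^r\lambda(h)-c_2^r\mu(h),\qquad f_\alpha\otimes t^r(t-c_1)(t-c_2),\\
(f_\alpha\otimes(t-c_2))^{\lambda(h_\alpha)+1},\qquad(f_\alpha\otimes(t-c_1))^{\mu(h_\alpha)+1}.
\end{gather*}
Taking top components gives \eqref{rel1}--\eqref{rel3} for $\bar v$.
\end{proof}

It remains to prove $a_{\lambda,\mu}^\tau\leq c_{\lambda,\mu}^\tau$ in the two cases of Theorem~\ref{main}.

\section{Rectangular weights and the Pieri rules}\label{rect}
Let $\mu=m\omega_k$ and let $\lambda\in P^+$ be arbitrary. The coefficient $\omega_k(h_\alpha)\in\{0,1\}$ of $\alpha_k$ in $\alpha\in R^+$ is additive in $\alpha$. Therefore
\[
\phi:\lie n^-\longrightarrow\lie n^-[t],\qquad f_\alpha\longmapsto f_\alpha\otimes t^{\omega_k(h_\alpha)},
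\]
is a homomorphism of Lie algebras, which we extend to the enveloping algebras. Note that $\phi(f_k)=f_k\otimes t$ and $\phi(f_i)=f_i$ for $i\neq k$.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We have $\phi(f_i)^{\lambda(h_i)+1}w=0$ for every $i$. For $i\neq k$ this is \eqref{rel2}, because $\mu(h_i)=0$, and for $i=k$ it follows from \eqref{rel3}. By \eqref{pres} there is thus a well-defined linear map
\[
\pi:V(\lambda)\longrightarrow F/\lie n^-F,\qquad uv_\lambda\longmapsto\phi(u)w+\lie n^-F\qquad(u\in U(\lie n^-)),
\]
and it adds $\mu$ to the weights.

The map $\pi$ is onto. Indeed, each variable $f_\alpha\otimes t$ of $S$ either equals $\phi(f_\alpha)$, or has $\mu(h_\alpha)=0$ and then kills $w$ by \eqref{rel3}. As the variables commute, $Sw\subset\phi(U(\lie n^-))w$, and \eqref{coinv} applies.

Moreover $\pi$ vanishes on $f_i^{\mu(h_i)+1}V(\lambda)$ for every $i$. For $i\neq k$ this holds because $\phi(f_i)\in\lie n^-$. For $i=k$ it holds because $(f_k\otimes t)^{m+1}F=0$, by Lemma~\ref{rankone} with $(p,q)=(1,n)$.

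Now Lemma~\ref{prv} and \eqref{coinv} give $a_{\lambda,\mu}^\tau\leq c_{\lambda,\mu}^\tau$.
\end{proof}

\section{PBW monomials and large weights}\label{large}
We will show that $a_{\lambda,\mu}^\tau\leq\dim V(\mu)_{\tau-\lambda}$ for every pair $\lambda,\mu\in P^+$.

\subsection{}
With indeterminates $y_i,z_j$, consider
\begin{equation}\label{power}
\Big(\sum_{p\leq i<j\leq q}y_iz_j\,x_{ij}\Big)^N\qquad(1\leq p<q\leq n,\ \ N>\mu_p-\mu_q).
\end{equation}
Let $I_\mu\subset S$ be the ideal generated by the coefficients of all monomials in $y,z$ in these polynomials. These coefficients are weight vectors. So $A_\mu=S/I_\mu$ is graded by weights, which we normalize so that $1$ has weight $\mu$. Note that $A_\mu$ does not depend on $\lambda$.

\begin{lem}\label{kill}
We have $I_\mu w=0$ in $F_{\lambda,\mu}$. Consequently $a_{\lambda,\mu}^\tau\leq\dim(A_\mu)_{\tau-\lambda}$.
\end{lem}
\begin{proof}
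Give $y_p,\dots,y_{q-1},z_{p+1},\dots,z_q$ arbitrary non-zero complex values. Put $z_p=0$ and choose $y_q$ such that $\sum_{i=p}^qy_iz_i=0$. Then $X=\sum_{i,j=p}^qy_iz_jE_{ji}$ lies in $\lie g_{pq}$ and has rank one. Since $\lie b\otimes t$ kills $Sw$, the element $X\otimes t$ acts on $Sw$ as $\sum_{p\leq i<j\leq q}y_iz_jx_{ij}$. By Lemma~\ref{rankone}, \eqref{power} kills $w$ for all these values, and hence so do its coefficients. The inequality follows from \eqref{coinv}.
\end{proof}

\subsection{}
A \emph{chain} is a monomial $x_{i_1j_1}\cdots x_{i_Nj_N}$ with $N\geq1$, $i_1\leq\dots\leq i_N$ and $j_1\leq\dots\leq j_N$. We call it \emph{long} if $N>\mu_{i_1}-\mu_{j_N}$, and we call a monomial \emph{admissible} if no long chain divides it.

The admissible monomials are those of the Dyck path basis of \cite{FFL11}, and the next lemma is a form of the straightening law proved there. The idea of selecting them by a degree function quadratic in the indices is due to \cite{FFR16}.

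\begin{lem}\label{span}
The admissible monomials span $A_\mu$.
\end{lem}
\begin{proof}
Give $x_{ij}$ the degree $d(x_{ij})=ij$. Let $C=x_{i_1j_1}\cdots x_{i_Nj_N}$ be a long chain, and take $p=i_1$, $q=j_N$ in \eqref{power}. The coefficient of $y_{i_1}\cdots y_{i_N}z_{j_1}\cdots z_{j_N}$ lies in $I_\mu$. It is a combination, with positive coefficients, of $C$ and of other monomials obtained from $C$ by permuting the second indices.

None of these others is a chain, so each contains a factor $x_{ij}x_{i'j'}$ with $i<i'$ and $j>j'$. Exchanging $j$ and $j'$ raises $d$ by $(i'-i)(j-j')>0$, and repeated exchanges lead to $C$. Hence all the others have smaller degree than $C$.

Thus every monomial divisible by $C$ is congruent modulo $I_\mu$ to a combination of monomials of smaller degree. The claim follows by induction on $d$.
\end{proof}

To count the admissible monomials we use Stanley's transfer map \cite{Sta86}, in the form of Ardila, Bliem and Salazar \cite{ABS11}. Only injectivity is needed.

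\begin{lem}\label{count}
There are at most $\dim V(\mu)$ admissible monomials.
\end{lem}
\begin{proof}
Given an admissible monomial $\prod x_{ij}^{s_{ij}}$, define recursively
\[
g_{ii}=\mu_i,\qquad g_{ij}=\min\{g_{i-1,j},\,g_{i,j-1}\}-s_{ij}\quad(i<j),
\]
where $g_{0j}=\infty$. The array $(g_{ij})$ determines the exponents $s_{ij}$, so it suffices to show that it satisfies \eqref{GT}. All these inequalities are immediate from the recursion, except for $g_{j-1,j}\geq\mu_j$.

Start at $(j-1,j)$ and pass repeatedly to a position where the minimum is attained, until a diagonal position $(p,p)$ is reached. Let $\Gamma$ be the set of off-diagonal positions visited. Then
\[
g_{j-1,j}=\mu_p-\sum_{(a,b)\in\Gamma}s_{ab}.
\]
Both indices decrease weakly along the way. So $\prod_{(a,b)\in\Gamma}x_{ab}^{s_{ab}}$ is either $1$ or a chain with all indices between $p$ and $j$. It divides an admissible monomial, hence $\sum_\Gamma s_{ab}\leq\mu_p-\mu_j$, as required.
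\end{proof}

\subsection{}
The lower bound of Section~\ref{fusion} now turns this count into an equality of characters.

\begin{prop}\label{weights}
For all $\lambda,\mu,\tau\in P^+$ we have $a_{\lambda,\mu}^\tau\leq\dim V(\mu)_{\tau-\lambda}$.
\end{prop}
\begin{proof}
Choose $\lambda'\in P^+$ with $\lambda'+W\mu\subset P^+$. By Corollary~\ref{stable} and Lemmas~\ref{lower} and~\ref{kill}, every weight $\nu$ of $V(\mu)$ satisfies
\[
\dim V(\mu)_\nu=c_{\lambda',\mu}^{\lambda'+\nu}\leq a_{\lambda',\mu}^{\lambda'+\nu}\leq\dim(A_\mu)_\nu .
\]
But $\dim A_\mu\leq\dim V(\mu)$ by Lemmas~\ref{span} and~\ref{count}. Hence $A_\mu$ and $V(\mu)$ have the same character, and Lemma~\ref{kill}, applied to $\lambda$, gives the claim.
\end{proof}

If $\lambda\gg\mu$, the right-hand side in Proposition~\ref{weights} is $c_{\lambda,\mu}^\tau$. This proves part (2) and completes the proof of Theorem~\ref{main}. Together with Lemma~\ref{lower} we obtain:

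\begin{coro}
If $\mu$ is a multiple of a fundamental weight, or if $\lambda\gg\mu$, then
\[
F_{\lambda,\mu}\cong V(\lambda)_{c_1}\ast V(\mu)_{c_2}
\]
as graded $\lie{sl}_n\otimes\bc[t]$-modules, for all $c_1\neq c_2$.
\end{coro}

\end{document}
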